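\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\renewcommand{\H}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbf R}

\begin{document}

\title[Discontinuities and phantom mass]{Phantom mass locates the discontinuities of optimal transport in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCann and Rakshit identified the closed discontinuity set of a planar Brenier map with the support of its excess, or phantom, Monge--Amp\`ere mass. In higher dimensions their identification holds up to an $\H^{n-1}$-null set. We prove that it is exact in every dimension when the target has a uniformly positive fraction of the volume of each small ball centered in it, and in particular for every Lipschitz target. Both sets then equal the singular set of the potential. The fraction may even decay like $|\log r|^{-b}$ with $b<1+2/n$, and for $n\ge3$ the exponent $1+2/n$ is sharp for the equality of these three sets. The proof also shows that the optimal map from an arbitrary Lipschitz domain onto a convex domain is H\"older continuous up to the boundary.
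\end{abstract}
\maketitle

\section{Introduction}

The optimal map for the quadratic cost is the gradient of a convex function \cite{Br}. It is continuous if the target is convex and the densities are bounded above and below, but it can jump when the target is not convex \cite{C92}. McCann and Rakshit \cite{MR} proposed to locate the jumps through the Monge--Amp\`ere mass which the potential acquires from outside the target. Our aim is to determine for which targets this method detects every discontinuity in dimensions $n\geq3$.

We write $|A|$ for Lebesgue measure, $\ch A$ for the convex hull, and $B_r$ for the open ball of radius $r$ about the origin. The Monge--Amp\`ere measure of a convex function $u$ is $\mathcal Mu(A)=|\p u(A)|$.

Throughout, $n\ge 2$, the sets $U,V\subset\R^n$ are bounded and open, and $f,g$ are probability densities on $U$ and $V$ respectively, with
\[
0<\lambda\le f\le\Lambda\ \text{ in }U,\qquad \lambda\le g\le\Lambda\ \text{ in }V.
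\]
Let $u:\R^n\to\R$ be a Lipschitz convex function with $(\nabla u)_\#(f\,dx)=g\,dy$, such as the minimal extension of the Brenier potential used in \cite{MR}. Let $\Sigma$ be the closure of the set where $u$ is not differentiable. Inside $U$, the \emph{phantom measure} of \cite{MR} is
\[
\mu(A)=|\p u(A)\setminus V|,\qquad A\subset U\text{ Borel}.
\]
Finally, let $\Sing u$ be the set of points of $U$ having no neighborhood in which $u$ is $C^1$ and strictly convex. For uniform densities and $|\p V|=0$, it is the set where $u$ fails to be smooth.

The main theorem of McCann and Rakshit \cite[Theorem 1.2]{MR} says that, if $|\p V|=0$, then $\spt\mu\subset\Sigma$ and $\H^{n-1}((\Sigma\cap U)\setminus\spt\mu)=0$, and that $\Sigma\cap U=\spt\mu\cap U$ when $n=2$. They show that this equality can fail for every $n\ge3$. They recover it for polyhedral targets \cite[Remark 5.4]{MR} from a strict convexity theorem of Chen, Li, Li, Liu and Wu \cite{CLLLW}.

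We show that what matters is the volume of the target in small balls. Given $b\geq0$, we say that $V$ satisfies $(D_b)$ if, for some $\theta>0$,
\begin{equation}\tag{$D_b$}
|V\cap B_r(y)|\ \ge\ \theta\, r^n\Big(\log\frac er\Big)^{-b}\qquad\text{for all }y\in V,\ 0<r\le1 .
\end{equation}
Condition $(D_0)$ is the usual measure density condition. It holds for Lipschitz domains, for John domains, and for finite unions of these. By Lebesgue's density theorem it implies $|\p V|=0$.

\begin{thm}[Phantom mass detects every singularity]\label{main}
Suppose $|\p V|=0$ and $V$ satisfies $(D_b)$ for some $b<1+\frac2n$. Then
\begin{equation}\label{identity}
\Sing u=\Sigma\cap U=\spt\mu\cap U .
\end{equation}
\end{thm}

Nothing is assumed about the shape of $U$. Under $(D_0)$ we can also quantify the convexity of the potential, at its singular points as well as its regular ones.

\begin{thm}[Uniform convexity for nonconvex targets]\label{holder}
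Suppose $V$ satisfies $(D_0)$. There is $\beta\geq2$, depending only on $n$, $\theta$ and $\Lambda/\lambda$, such that for each compact $Q\subset U$ there is $c>0$ with
\begin{equation}\label{uconvex}
u(x')\ge u(x)+y\cdot(x'-x)+c|x'-x|^\beta
\end{equation}
for all $x\in Q$, $y\in\p u(x)$ and $x'\in\overline{\ch U}$. If $U$ is convex, one can take $Q=\overline U$, and the optimal map from $g\,dy$ to $f\,dx$ is H\"older continuous on $\overline V$ with exponent $1/(\beta-1)$.
\end{thm}

For convex $V$, strict convexity and global H\"older continuity are due to Caffarelli \cite{C92,C92b}. Andriyanova and Chen \cite{AC} extended the H\"older estimate to convex sets with convex holes removed. In the plane there are global Sobolev estimates by Mooney and Rakshit \cite{MoR} for uniformly convex holes, and by Hu and Li \cite{HL} for polygons. For general $V$, Figalli and Kim \cite{FK} proved regularity near points having a subgradient in $V$. Mooney \cite{Mo} proved strict convexity off an $\H^{n-1}$-null set. In their proof that $\dim\Sing u\le n-1$ for smooth data, Chen, Li, Li, Liu and Wu \cite{CLLLW2} obtain pointwise bounds of the form \eqref{uconvex} off an exceptional set. Theorem \ref{holder} has no exceptional set.

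If the complement of the target is also thick, then each singular point has a definite amount of phantom mass nearby.

\begin{cor}[Nondegeneracy of phantom mass]\label{mass}
Suppose $V$ satisfies $(D_0)$ and $|B_r(y)\setminus V|\ge\theta r^n$ for all $y\in\p V$ and $0<r\le1$, as is the case for Lipschitz domains. Then
\[
\Sigma\cap U=\{x\in U:\p u(x)\cap\p V\ne\emptyset\}.
\]
Moreover, for each compact $Q\subset U$ there is $c>0$ such that $\mu(B_r(x))\ge cr^{n(\beta-1)}$ for all $x\in\Sigma\cap Q$ and $0<r<\dist(Q,\p U)$.
\end{cor}

Thus a single contact with $\p V$ suffices, whereas the general description in \cite[Proposition 2.7]{MR} requires two contacts and a closure. Our last result shows that the logarithmic threshold in Theorem \ref{main} is genuine.

\begin{thm}[Sharpness of the density condition]\label{sharp}
Let $n\ge3$ and $b>1+\frac2n$. There are bounded open sets $U,V$ of unit volume, with $|\p V|=0$ and $V$ satisfying $(D_b)$, such that for the uniform densities $\mu(U)=0$ while $\Sing u$ is a line segment. If $b>1+\frac{n}{2n-2}$, one can arrange in addition that $u$ is nondifferentiable at every point of the segment.
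\end{thm}

\begin{rem}
The critical exponent for \eqref{identity} is therefore $1+\frac2n$; we do not decide the endpoint itself. For the single equality $\Sigma\cap U=\spt\mu\cap U$, our results place the critical exponent between $1+\frac2n$ and $1+\frac n{2n-2}$, which are $\frac53$ and $\frac74$ when $n=3$. In particular, that equality can fail under the hypothesis $|V\cap B_r(y)|\ge\theta r^{n+\varepsilon}$, for any $\varepsilon>0$.
\end{rem}

Caffarelli's method, like its extensions in \cite{JS,FJ}, requires the target measure to be doubling on ellipsoids. This can fail for a Lipschitz domain, and we do not use it. We observe instead that the gradient compresses a long section of $u$ into a thin slab. Condition $(D_b)$ forces much more target mass to lie near that slab, and a suitably chosen section leaves no room for this mass in the source.

Section \ref{proofs} turns this observation into an estimate for the diameter of sections, and deduces Theorems \ref{main} and \ref{holder} and Corollary \ref{mass}. Section \ref{examples} contains the examples for Theorem \ref{sharp}. Section \ref{future} lists the questions left open.

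\section{Proof of Theorems \ref{main} and \ref{holder}}\label{proofs}

\subsection{Some preliminary results}
Put $K=\overline{\ch U}$. For $x\in K$ and $y\in\R^n$ define
\[
v(y)=\max_{z\in K}\{z\cdot y-u(z)\},\qquad D(x,y)=u(x)+v(y)-x\cdot y\ \ge0 .
\]
Then $D(x,y)=0$ whenever $y\in\p u(x)$, and the converse holds for $x\in U$. If $D(x,y)=0$, then
\begin{equation}\label{three}
D(z,q)=D(x,q)+D(z,y)+(y-q)\cdot(z-x)\qquad(z\in K,\ q\in\R^n).
\end{equation}
The \emph{section} of slope $y$ and height $h>0$ is the convex body
\[
S_h(y)=\{x\in K:D(x,y)\le h\}.
\]
Almost every slope belongs to at most one subdifferential $\p u(x)$. Hence the transport condition gives $\int_{\p u(A)}g=\int_Af$ for Borel $A\subset U$, and so
\begin{equation}\label{balance}
\frac\lambda\Lambda|A|\le|\p u(A)\cap V|\le\frac\Lambda\lambda|A| .
\end{equation}

We use three classical facts. By John's theorem, each convex body $S$ contains an ellipsoid whose dilation by $n$ about its center contains $S$; we call its semiaxes the semiaxes of $S$. By Alexandrov's estimate \cite[Lemma 2.5]{Mo}, a convex function $w$ vanishing on the boundary of a bounded convex domain $\Omega$ satisfies $|\min_\Omega w|^n\le C_n|\Omega|\,\mathcal Mw(\Omega)$. By Caffarelli's theorem \cite{C91}, a strictly convex function whose Monge--Amp\`ere measure lies between two positive multiples of Lebesgue measure is locally $C^{1,\alpha}$.

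\begin{lem}[Thickening a subset of a convex body]\label{thick}
Let $S$ be a convex body with semiaxes $a_1,\dots,a_n$, and let $r>0$. Then $|S+B_r|$ is comparable to $\prod_i\max(a_i,r)$, with constants depending only on $n$. For every Borel set $G\subset S$,
\[
\frac{|G|}{|S|}\le C_n\frac{|G+B_r|}{|S+B_r|}.
\]
\end{lem}

\begin{proof}
The body $S$ lies between two parallel boxes with sides comparable to the $a_i$. This gives the first claim, and also $|S\cap B_r(x)|\le C_n\prod_i\min(a_i,r)$ for all $x$. By Fubini's theorem,
\[
|G|\,|B_r|=\int_{G+B_r}|G\cap B_r(x)|\,dx\le C_n|G+B_r|\prod_i\min(a_i,r).
\]
Multiply by $|S+B_r|$ and use $\prod_i\min(a_i,r)\max(a_i,r)=r^n\prod_ia_i$.
\end{proof}

Given $M\ge2^n$, we measure the size of a convex body $S$ by the number $R(S)>0$ for which
\[
|S+B_{R(S)}|=M\,|B_{R(S)}| .
\]
It is well defined, since $|S+B_R|/|B_R|$ decreases continuously and strictly from $\infty$ to $1$ as $R$ increases. It is monotone under inclusion. Comparing $S$ with a ball containing it and with a segment contained in it gives
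\begin{equation}\label{Rdiam}
R(S)\le\diam S\le C_nM\,R(S).
\end{equation}

\subsection{The diameter of a section}
All of our positive results follow from the next estimate.

\begin{prop}[Sections of large volume are short]\label{key}
Given $N\ge1$ and $0<\tau\le1$, there is $C_*=C_*(n,N,\tau,\Lambda/\lambda)$ with the following property. Let $x_*\in K$, $0<h_0\le h_1\le1$ and $0<\omega\le1$. Assume that
\begin{itemize}
\item[(a)] for each section $F\ni x_*$ of height at most $h_1$, the set $x_*+\tau(F-x_*)$ lies in $U$ up to a null set;
\item[(b)] $|V\cap B_r(y)|\ge\omega r^n$ whenever $y\in V$ and $h_0/(2\diam K)\le r\le1$.
\end{itemize}
Put
\[
M=\frac{C_*}\omega,\qquad \eta=M^{-\frac N{N+1}},\qquad\gamma=\frac\eta{\log M}.
\]
Then every section $S\ni x_*$ of height $h_0$ satisfies
\[
\diam S\le C_0M\left(\frac{h_0^N}{|S|}\right)^\gamma,\qquad C_0=C_0(n,N,h_1,\diam K).
\]
\end{prop}

\begin{proof}
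Below, $c,C,C_1,\dots,C_4$ are positive constants depending only on $n$, $N$, $\tau$ and $\Lambda/\lambda$. We take $C_*$, and hence $M$, large in terms of these. In particular $M\geq 2^n$ and $2N\gamma\le1$.

\smallskip\noindent\emph{Step 1: choice of a section.}
We use the point-picking device familiar from blow-up arguments. For pairs $(y,h)$ with $h_0\le h\le h_1$ and $x_*\in S_h(y)$, consider the bounded quantity
\[
\Phi(y,h)=R(S_h(y))\,\big(h^{-N}|S_h(y)|\big)^\gamma .
\]
By \eqref{Rdiam}, it suffices to bound $\sup\Phi$ in terms of $n$, $N$, $h_1$ and $\diam K$. Choose $(q,h)$ with $\Phi(q,h)\ge2^{-\gamma}\sup\Phi$, and write $F=S_h(q)$ and $R=R(F)$. If $R<h$, then $\Phi(q,h)\le|K|^\gamma$. If $M^2h>h_1$, then $\Phi(q,h)\le e^{2N}h_1^{-1}|K|^\gamma\diam K$. In either case we are done. We therefore assume
\[
R\ge h,\qquad M^2h\le h_1,
\]
and derive a contradiction.

Let $S\supset F$ be a section of any slope and of height $th$, where $1\le t\le M^2$. By the choice of $F$,
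\[
R(S)|S|^\gamma\le(2t^N)^\gamma R\,|F|^\gamma .
\]
Since $R(S)\ge R$ and $|S|\ge|F|$, this gives $|S|\le 2t^N|F|$ and $R(S)\le(1+C\eta)R$. As $|S+B_R|\le M|B_{R(S)}|$ and $|F+B_R|=M|B_R|$, we conclude that
\begin{equation}\label{picked}
|S|\le2t^N|F|,\qquad |(S+B_R)\setminus(F+B_R)|\le C\eta\,|F+B_R| .
\end{equation}

\smallskip\noindent\emph{Step 2: a thin piece of the target.}
Translate the $x$ variable so that $E\subset F\subset nE$, where $E$ is an ellipsoid centered at $0$, with semiaxes $a_i$. Let $\|\cdot\|$ be the norm with unit ball $E$, and let $\|\cdot\|_*$ be its dual. Set
\[
A=(1-\tau)x_*+\tfrac\tau2E,\qquad Y_0=\p u(A)\cap V .
\]
By (a) and \eqref{balance}, $|Y_0|\ge c|F|$.

Let $x\in A$ and $y\in\p u(x)$. Since $x+\frac\tau2E\subset F$, identity \eqref{three} gives $(y-q)\cdot(z-x)\le h$ for all $z\in x+\frac\tau2E$. Thus $\|y-q\|_*\le2h/\tau$. Using \eqref{three} again,
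\begin{equation}\label{contain}
D(z,y)\le C_1h\qquad(z\in F,\ y\in Y_0),
\end{equation}
where $C_1=1+4n/\tau$. By \eqref{picked}, the convex set $S_{2C_1h}(y)$ has volume at most $C|E|$. It contains $E$, so it lies in $C_2E$ for some $C_2\geq1$. For $x\in K$ and $s=\max\{1,D(x,y)/(C_1h)\}$, convexity and \eqref{contain} give $D(x/s,y)\le2C_1h$. Hence
\begin{equation}\label{coercive}
\|x\|\le C_2\big(1+D(x,y)/h\big)\qquad(x\in K,\ y\in Y_0).
\end{equation}
The ball $\{\|y-q\|_*\le2h/\tau\}$ can be covered by $C$ Borel sets of $\|\cdot\|_*$-diameter at most $h/(2C_2)$. So there are a Borel set $Y\subset Y_0$ and a point $p\in Y$ with
\begin{equation}\label{Y}
|Y|\ge c|F|,\qquad\|y-p\|_*\le\frac h{2C_2}\quad(y\in Y).
\end{equation}

\smallskip\noindent\emph{Step 3: there is much target mass near $Y$.}
Put $r=h/R$, so that $h_0/\diam K\le r\le1$, and let $Z=Y+B_r$. The set $Y$ lies in the ellipsoid $P=\{\|y-p\|_*\le h\}$, whose semiaxes are $h/a_i$. By Lemma \ref{thick},
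\[
\frac{|Z|}{|Y|}\ge c\frac{|P+B_r|}{|P|}\ge c\prod_i\max\Big(1,\frac{a_i}R\Big)\ge c\frac{|F+B_R|}{|B_R|}=cM .
\]
Take a maximal $r$-separated subset $\{y_j\}$ of $Y$. The balls $B_{r/2}(y_j)$ are disjoint and lie in $Z$, while the balls $B_{2r}(y_j)$ cover $Z$. So (b) gives $|Z\cap V|\ge c\,\omega|Z|$. The set $X=\{x\in U:\nabla u(x)\in Z\}$ satisfies $\int_Xf=\int_Zg$, and therefore
\begin{equation}\label{lower}
|X|\ge c\,\omega M|F|=c\,C_*|F| .
\end{equation}

\smallskip\noindent\emph{Step 4: there is no room for it in the source.}
Write $\phi=D(\cdot,p)/h$. Given $x\in X$, let $x'$ be the nearest point of $F$, and put $\delta=|x-x'|/R$. We have $\nabla u(x)=y+\xi$ with $y\in Y$ and $|\xi|<h/R$. By \eqref{three}--\eqref{Y},
\[
\phi(x)\le\phi(x')+\frac{(y-p+\xi)\cdot(x-x')}h\le C_1+\frac{1+\phi(x)}2+n+\delta .
\]
Thus, for some $C_3\ge C_1$,
\begin{equation}\label{phi}
\phi(x)\le C_3(1+\delta).
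\end{equation}

We claim that $\delta\le C_4\eta M$, for some $C_4\geq2$. Since $\eta M\ge1$, we may assume $\delta\ge2$. Put $\sigma=\min(\delta,M)$ and $x''=x'+(\sigma/\delta)(x-x')$. By convexity and \eqref{phi}, $\phi(x'')\le3C_3\sigma$. So the section $S'=S_{3C_3\sigma h}(p)$ contains $F$ and $x''$, and \eqref{picked} applies to it. The set $S'+B_R$ contains the open cylinder with axis $[x',x'']$ and radius $R$, which has length $\sigma R$. Because $x'$ is the point of $F$ nearest to $x$, the set $F+B_R$ can meet this cylinder only in an initial piece of length $R$. Hence \eqref{picked} gives
\[
c(\sigma-1)|B_R|\le C\eta M|B_R|,
\]
and so $\sigma\le C_4\eta M$. As $C_4\eta<1$ for large $M$, we have $\sigma=\delta$, and the claim follows.

By \eqref{phi} and the claim, $X\subset S:=S_{th}(p)$ with $t=2C_3C_4\eta M\le M^2$. Since $(\eta M)^N=1/\eta$, estimate \eqref{picked} gives $|S|\le C|F|/\eta$. The points of $X$ with $\delta\le2$ lie in $S_{3C_3h}(p)$, whose volume is at most $C|F|$. The others lie in
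\[
G=\{x\in S:\dist(x,F)>2R\}.
\]
Now $G+B_R\subset(S+B_R)\setminus(F+B_R)$. By Lemma \ref{thick} and \eqref{picked},
\[
|G|\le C|S|\frac{|G+B_R|}{|S+B_R|}\le C\eta|S|\le C|F| .
\]
Altogether $|X|\le C|F|$. This contradicts \eqref{lower} when $C_*$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Clearly $\Sigma\cap U\subset\Sing u$. The inclusion $\spt\mu\cap U\subset\Sigma$ is contained in \cite[Proposition 2.2]{MR}, and we recall the reason. On a ball $B\subset U\setminus\Sigma$ the gradient is continuous, so $\p u(B)\subset\overline V$ and $\mu(B)\le|\p V|=0$.

It remains to prove that $u$ is $C^1$ and strictly convex in every ball $B\subset U$ with $\mu(B)=0$. By \eqref{balance},
\begin{equation}\label{MA}
\tfrac\lambda\Lambda\,dx\le d\mathcal Mu\le\tfrac\Lambda\lambda\,dx\qquad\text{in }B .
\end{equation}
So, by Caffarelli's theorem, strict convexity is enough. Suppose that $u$ is affine on a segment $[x_0-\ell e,x_0+\ell e]$, where $|e|=1$ and $B_{3\ell}(x_0)\subset B$. Then $D(x_0+\ell e,p)=0$ for every $p\in\p u(x_0)$.

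For almost every $x\in U$, the function $u$ is differentiable at $x$ and $v$ is differentiable at $\nabla u(x)$. At such a point, $D(\cdot,\nabla u(x))$ vanishes only at $x$. Choose such points $x_j\to x_0$ in $B_\ell(x_0)$, with $p_j=\nabla u(x_j)\to p\in\p u(x_0)$. Put
\[
h_j=\min_{\p B_\ell(x_j)}D(\cdot,p_j)>0,\qquad S_j=S_{h_j}(p_j).
\]
Then $h_j\le D(x_j+\ell e,p_j)\to0$. By convexity, $S_j\subset\overline{B_\ell(x_j)}\subset B$, and $\diam S_j\ge\ell$. Alexandrov's estimate and \eqref{MA} give
\[
|S_j|\ge ch_j^{n/2}.
\]
Here and in the rest of this proof, the constants are independent of $j$.

Since $b<1+2/n$, we can fix $N>n/2$ with $\kappa:=bN/(N+1)<1$. Put $L_j=\log(e/h_j)$. Apply Proposition \ref{key} with $x_*=x_j$, $\tau=\ell/\diam K$, $h_0=h_j$ and $h_1=1$. Condition (a) is clear, and $(D_b)$ gives (b) with $\omega=cL_j^{-b}$. For large $j$ the resulting parameters satisfy $M\le CL_j^b$ and $\gamma\ge cL_j^{-\kappa}/\log L_j$. Hence
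\[
\log\ell\le\log\diam S_j\le C\log L_j-c\Big(N-\frac n2\Big)\frac{L_j^{1-\kappa}}{\log L_j}\longrightarrow-\infty,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{holder} and Corollary \ref{mass}}

\begin{proof}[Proof of Theorem \ref{holder}]
Take $N=n+1$ and $\omega=\min(\theta,1)$, so that (b) holds for every $h_0$. Let $L$ be the Lipschitz constant of $u$. Suppose that $x_*\in S_h(q)$, with $h\le1$ and $|q|\le L'$. Then $S_{2h}(q)\supset x_*+ch(K-x_*)$, so $|S_{2h}(q)|\ge ch^n$, with $c$ depending on $L$, $L'$ and $K$. If (a) holds and $2h\le h_1$, Proposition \ref{key} applied to $S_{2h}(q)$ gives
\begin{equation}\label{decay}
\diam S_h(q)\le Ch^\gamma .
\end{equation}

If $U$ is convex, then (a) holds for every $x_*\in\overline U$ with $\tau=h_1=1$.

For general $U$, let $x_*\in Q$ and $2\ell=\dist(Q,\p U)$. Then (a) holds with $\tau=\ell/\diam K$ and $h_1=1$. If $x_*\in S_h(q)$ with $h\le1$ and $q\neq0$, then
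\[
0\le D(x_*+\ell q/|q|,q)\le1+L\ell-\ell|q|,
\]
so $|q|\le L+1/\ell$. By \eqref{decay}, there is $h_1>0$, independent of $x_*\in Q$, such that every section of height at most $h_1$ containing $x_*$ lies in $B_\ell(x_*)$. With this $h_1$, condition (a) holds for $\tau=1$.

In both cases we obtain \eqref{decay}, for small $h$, with an exponent $\gamma$ depending only on $n$, $\theta$ and $\Lambda/\lambda$. Take $x_*=x$ and $q=y\in\p u(x)$. Then $x,x'\in S_h(y)$ for all $h>D(x',y)$, and so $|x-x'|\le CD(x',y)^\gamma$ when $D(x',y)$ is small. Since $K$ is bounded, the same holds for all $x'\in K$ with a larger constant. This is \eqref{uconvex} with $\beta=1/\gamma$.

If moreover $D(x',y')=0$, then \eqref{three} gives $D(x',y)\le(y'-y)\cdot(x'-x)$. Therefore
\begin{equation}\label{inverse}
|x-x'|\le C|y-y'|^{1/(\beta-1)}\qquad\text{if }x\in Q,\ y\in\p u(x),\ D(x',y')=0 .
\end{equation}
The compact set $\p u(\overline U)$ contains almost every point of $V$, hence all of $\overline V$. When $U$ is convex, \eqref{inverse} with $Q=\overline U$ shows that each $y\in\overline V$ lies in $\p u(x)$ for exactly one $x\in\overline U$, and that $y\mapsto x$ is H\"older continuous. This map inverts $\nabla u$ almost everywhere, so it is the optimal map from $g\,dy$ to $f\,dx$.
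\end{proof}

\begin{proof}[Proof of Corollary \ref{mass}]
Let $x\in\Sigma\cap U$. The convex set $\p u(x)$ meets $\overline V$, since $\nabla u\in V$ almost everywhere in $U$. If it were contained in $V$, upper semicontinuity of $\p u$ would give $\mu=0$ near $x$, contrary to Theorem \ref{main}. So $\p u(x)$ meets $\p V$.

Conversely, let $x\in Q$, $y\in\p u(x)\cap\p V$ and $0<r<\dist(Q,\p U)$. Put $s=cr^{\beta-1}\le1$ with $c$ small. For $y'\in B_s(y)$, choose $x'\in K$ with $D(x',y')=0$. By \eqref{inverse}, $x'\in B_r(x)\subset U$, and so $y'\in\p u(x')$. Consequently
\[
\mu(B_r(x))\ge|B_s(y)\setminus V|\ge\theta s^n .
\]
In particular $x\in\spt\mu\cap U=\Sigma\cap U$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{examples}

We now prove Theorem \ref{sharp} by constructing the dual potential, which in this section we denote by $v$. Near the singular segment we use solutions of the types found by Pogorelov and Caffarelli \cite{C93,CY}. We write them in terms of a solution of $\det D^2w=w$, an obstacle problem studied in \cite{JTX}. Their gradient images are too thin to satisfy $(D_b)$. We repair this by adding to the target one thin layer at each scale, without disturbing the singularity.

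\subsection{The singular core}
Let $d=n-1\geq2$ and write $y=(y',y_n)\in\R^d\times\R$. Fix $\rho\in\{0,1\}$, put $s=s(y')=(|y'|-\rho)_+$, and define
\[
(p,N)=\Big(\frac{2d}{d-1},\ \frac n2\Big)\ \text{ if }\rho=0,\qquad
(p,N)=\Big(\frac{d+1}{d-1},\ \frac{2n-2}n\Big)\ \text{ if }\rho=1 .
\]
In both cases $N=d(1-1/p)$. We assume $b>1+1/N$. The two values of $\rho$ will give the two parts of the theorem.

For a bounded measurable function $\sigma\ge0$ on $[0,1]$, set
\[
\mathcal T\sigma(s)=\int_0^s\Big(d\int_0^t(\rho+t')^{d-1}\sigma(t')\,dt'\Big)^{1/d}dt .
\]
We regard functions of $s$ as radial functions of $y'$ on the ball $\{s\le1\}$. Then $\mathcal T\sigma$ is convex, and $\det D^2(\mathcal T\sigma)=\sigma$ on any interval in $(0,1)$ where $\sigma$ is positive and continuous. The operator $\mathcal T$ preserves order and is homogeneous of degree $1/d<1$. By the choice of $p$, the function $\mathcal T(s^p)$ is comparable to $s^p$. Monotone iteration between $\varepsilon s^p$ and $s^p/\varepsilon$, for small $\varepsilon$, therefore yields a fixed point $w$. It is convex, smooth for $0<s\le1$, and satisfies
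\[
\det D^2w=w\quad(0<s<1),\qquad cs^p\le w\le Cs^p .
\]

Let $H$ be the even local solution of
\[
(H-tH')^dH''=1,\qquad H(0)=1,\quad H'(0)=0,
\]
and put $G=H-tH'$. Fix $t_0\in(0,\frac14]$ so small that $0<G\le1$ on $[-t_0,t_0]$ and $\ell:=H'(t_0)\le\frac12$. The convex function
\[
v_0(y)=\max_{|t|\le t_0}\{H'(t)y_n+G(t)w(y')\}
\]
satisfies
\begin{equation}\label{v0}
\max\{w,\ \ell|y_n|+G(t_0)w\}\le v_0\le w+\tfrac12|y_n| .
\end{equation}
On the set
\[
V_0=\{0<s<1,\ |y_n|<t_0w(y')\}
\]
we have $v_0=wH(t)$ and $\nabla v_0=(G(t)\nabla w,H'(t))$, where $t=y_n/w$. As functions of $(y',t)$, the point $y$ has Jacobian $w$, and $\nabla v_0$ has Jacobian $G^dH''\det D^2w=w$. So $\det D^2v_0=1$ in $V_0$. The formula for $\nabla v_0$ also shows that $\nabla v_0(V_0)$ is an open tube around the segment
\[
\Gamma=\{x'=0,\ |x_n|<\ell\},
\]
with $\Gamma$ itself removed.

\subsection{The layers}
Choose $a$ with $1<a<bN/(N+1)$, and put
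\[
r_k=4^{-k},\quad\omega_k=k^{-b},\quad\eta_k=k^{-a},\quad s_k=(\omega_kr_k)^{1/p},\quad I_k=(r_k,(1+\omega_k)r_k).
\]
The $k$th layer is $V_k=\{0<s<s_k,\ y_n\in I_k\}$. Define
\[
\phi_k=\mathcal T\Big(\frac{\omega_kr_k}{\eta_k}1_{[0,s_k]}\Big).
\]
The largest slope $m_k$ of $\phi_k$ satisfies
\[
m_k^d=\frac{\omega_kr_k}{\eta_k}\big((\rho+s_k)^d-\rho^d\big)\le C\frac{(\omega_kr_k)^N}{\eta_k}.
\]
Since $p/(p-1)=d/N$, Young's inequality gives
\[
\phi_k\le m_ks\le\tfrac14w+C\omega_kr_k\eta_k^{-1/N}.
\]
By the choice of $a$, both $\omega_k\eta_k^{-1/N}$ and $\omega_k$ are $o(\eta_k)$. We can thus fix $k_0$ so that $\sum_{k\ge k_0}\eta_k\le\frac12$ and, for all $k\ge k_0$, we have $\omega_k\le\frac13$, $r_k\le s_k<1$, and
\begin{equation}\label{small}
\phi_k\le\tfrac14w+\tfrac1{20}\eta_kr_k\ \text{ on }\{s\le1\},\qquad w\le\tfrac1{20}\eta_kr_k\ \text{ on }\{s\le s_k\}.
\end{equation}
From now on only layers with $k\geq k_0$ are used.

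Let $\psi$ be the convex function on $\R$ which vanishes on $(-\infty,0]$ and has
\[
\psi''=\delta_0+\sum_{k\ge k_0}\eta_k\Big(\delta_{r_k/2}+\frac{1_{I_k}}{\omega_kr_k}\Big).
\]
Then $t_+\le\psi(t)\le2t_+$. Let $\psi_k$ be the supremum of the tangent lines to $\psi$ at points of $I_k$. Thus $\psi_k\le\psi$, with equality on $I_k$. The point masses in $\psi''$ give
\begin{equation}\label{gap}
\psi-\psi_j\ge\tfrac16\eta_jr_j\ \text{ on }(-\infty,r_j/3],\qquad
\psi-\psi_j\ge\tfrac12\eta_kr_k\ \text{ on }I_k\ \text{ if }k<j .
\end{equation}
The convex function $v_k(y)=\phi_k(y')+\psi_k(y_n)$ is smooth in $V_k$, and $\det D^2v_k=1$ there.

\begin{lem}[The pieces do not interfere]\label{glue}
Let $v=\sup\{v_k:k=0\text{ or }k\ge k_0\}$. Then $v=v_0$ on $\{|y_n|\le t_0w\}$, and $v=v_k$ on $V_k$.
\end{lem}

\begin{proof}
Let $j\ge k_0$. If $y_n\le r_j/3$, then \eqref{small} and \eqref{gap} give $v_j\le\frac14w+2(y_n)_+$. Otherwise $\frac1{20}\eta_jr_j\le y_n$. In either case $v_j\le\frac14w+3(y_n)_+$. Where $|y_n|\le t_0w$, this is at most $w\le v_0$.

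On $V_k$ we have $v_k\ge\psi(y_n)\ge y_n$, while $v_0\le y_n$ by \eqref{v0} and \eqref{small}. Let $j\ge k_0$ with $j\ne k$, and put $i=\min(j,k)$. Note that $I_k\subset(0,r_j/3]$ when $j<k$. So, on $V_k$, \eqref{small} and \eqref{gap} give
\[
v_j\le\tfrac1{80}\eta_kr_k+\tfrac1{20}\eta_jr_j+\psi(y_n)-\tfrac16\eta_ir_i\le\psi(y_n)\le v_k .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}
Let $V=V_0\cup\bigcup_{k\ge k_0}V_k$. These pieces accumulate only on $\{y_n=0\}$, so $|\p V|=0$. Choose a cylinder $\Omega=\{s\le1,\ |y_n|\le L\}$ whose interior contains $V$. The function $v$ is convex and Lipschitz on $\Omega$. Define
\[
u(x)=\max_{y\in\Omega}\{x\cdot y-v(y)\},\qquad U=\nabla v(V)\cup\Gamma .
\]
The set $\p u(x)$ consists of the maximizers in this formula. By Lemma \ref{glue}, $v$ is smooth in $V$, with $D^2v>0$ and $\det D^2v=1$. Hence $\nabla v$ is a volume-preserving diffeomorphism of $V$ onto its image, with inverse $\nabla u$. The set $U$ is bounded, and it is open because $\nabla v(V_0)\cup\Gamma$ is an open tube. So $\nabla u$ is the optimal map between the uniform densities on $U$ and $V$.

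By \eqref{v0} and Lemma \ref{glue}, every $x\in\Gamma$ satisfies
\[
u(x)=0,\qquad\p u(x)=\{|y'|\le\rho,\ y_n=0\}.
\]
This last set is null, so $\mu(U)=0$. Also $\Sing u=\Gamma$. When $\rho=1$, the function $u$ is nondifferentiable at every point of $\Gamma$.

It remains to check $(D_b)$, and it is enough to consider small $r$. Given $y\in V$, choose $j\ge k_0$ with $4r_j\le r<16r_j$. Then $\omega_j$ is comparable to $(\log(e/r))^{-b}$, so we must show that $|V\cap B_r(y)|\ge c\,\omega_jr^n$. There are three cases.

First suppose that $y\in V_k$ with $k\ge j$, or that $y\in V_0$ with $s(y')<s_j$. Then $s(y')<s_j$ and $|y_n|\le2r_j$. The ball $B_r(y)$ contains the product
\[
\{z':|z'-y'|<r_j,\ 0<s(z')<s_j\}\times I_j\subset V_j .
\]
Since $r_j\le s_j$, this product has volume at least $c\,\omega_jr_j^n$.

Next suppose that $y\in V_k$ with $k_0\le k<j$. Then $r<4r_k\le4s_k$, and
\[
|V_k\cap B_r(y)|\ge cr^d\min(r,\omega_kr_k)\ge c\,\omega_kr^n\ge c\,\omega_jr^n .
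\]

Finally, suppose that $y\in V_0$ with $s(y')\ge s_j$. Then
\[
|V_0\cap B_r(y)|\ge cr^d\min(r,w(y')).
\]
Indeed, for $s(y')\le\frac12$, integrate over the half of $B_{r/2}(y')$ where $(z'-y')\cdot y'\geq0$, on which $w(z')\ge w(y')$. For $s(y')\ge\frac12$, use that $V_0\cap\{s>\frac14\}$ is a Lipschitz domain. Since $w(y')\ge cs_j^p=c\,\omega_jr_j$, the required bound follows.

Dilating $U$ and $V$ by the same factor makes both volumes equal to one. The choices $\rho=0$ and $\rho=1$ give the thresholds $1+\frac1N=1+\frac2n$ and $1+\frac1N=1+\frac n{2n-2}$, respectively.
\end{proof}

\section{Future Directions}\label{future}
The following questions are not settled here.
\begin{itemize}
\item \textbf{The endpoint:} Does \eqref{identity} hold under $(D_b)$ with $b=1+\frac2n$?
\item \textbf{The threshold for discontinuities:} Can a discontinuity occur away from $\spt\mu$ when $1+\frac2n\le b\le1+\frac n{2n-2}$?
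\item \textbf{Convex sources:} The source and target in Theorem \ref{sharp} have infinitely many components. Is the critical exponent the same when $U$ is a ball?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} E. Andriyanova and S. Chen, \emph{Boundary $C^{1,\alpha}$ regularity of potential functions in optimal transportation with quadratic cost}, Anal. PDE \textbf{9} (2016), 1483--1496.

\bibitem{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. \textbf{44} (1991), 375--417.

\bibitem{C91} L. Caffarelli, \emph{Some regularity properties of solutions of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991), 965--969.

\bibitem{C92} L. Caffarelli, \emph{The regularity of mappings with a convex potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{C92b} L. Caffarelli, \emph{Boundary regularity of maps with convex potentials}, Comm. Pure Appl. Math. \textbf{45} (1992), 1141--1151.

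\bibitem{C93} L. Caffarelli, \emph{A note on the degeneracy of convex solutions to Monge Amp\`ere equation}, Comm. Partial Differential Equations \textbf{18} (1993), 1213--1217.

\bibitem{CY} L. Caffarelli and Y. Yuan, \emph{Singular solutions to Monge--Amp\`ere equation}, Anal. Theory Appl. \textbf{38} (2022), 121--127.

\bibitem{CLLLW} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, preprint on optimal transport to nonconvex polyhedral targets (2026), Theorem 3.1, as quoted in \cite{MR}.

\bibitem{CLLLW2} S. Chen, Q.-R. Li, Y. Li, J. Liu and X. Wu, \emph{Hausdorff dimension of the singular set in optimal transport}, arXiv:2610.28228.

\bibitem{FJ} A. Figalli and Y. Jhaveri, \emph{Regularity properties of monotone measure-preserving maps}, arXiv:2305.09001.

\bibitem{FK} A. Figalli and Y.-H. Kim, \emph{Partial regularity of Brenier solutions of the Monge--Amp\`ere equation}, Discrete Contin. Dyn. Syst. \textbf{28} (2010), 559--565.

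\bibitem{HL} S. Hu and Y. Li, \emph{Global $W^{2,1+\epsilon}$ regularity for potentials of optimal transport of non-convex planar domains}, arXiv:2601.16707.

\bibitem{JS} Y. Jhaveri and O. Savin, \emph{On the regularity of optimal transports between degenerate densities}, arXiv:2105.04312.

\bibitem{JTX} T. Jin, X. Tu and J. Xiong, \emph{Regularity and classification of the free boundary for a Monge--Amp\`ere obstacle problem}, arXiv:2504.21253.

\bibitem{MR} R. McCann and A. Rakshit, \emph{Discontinuities in optimal transport between nonconvex domains}, arXiv:2611.03950.

\bibitem{Mo} C. Mooney, \emph{Partial regularity for singular solutions to the Monge--Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{68} (2015), 1066--1084.

\bibitem{MoR} C. Mooney and A. Rakshit, \emph{Sobolev regularity for optimal transport maps of non-convex planar domains}, arXiv:2306.08139.

\end{thebibliography}

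\end{document}
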